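# Convergence of polarizations on every projective manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton, Harada and Kaveh showed that, given a suitable toric degeneration, holomorphic sections labelled by interior lattice points can be deformed to delta sections on Bohr–Sommerfeld tori. We remove the toric degeneration and the restriction to interior points. Every prequantized compact Kähler manifold carries a continuous integrable system and a path of complex structures along which all members of an orthonormal basis converge to covariantly constant delta sections. One path works for all powers of the line bundle. We also prove interior convergence and boundary concentration for arbitrary Newton–Okounkov bodies, without finite generation, and for the Harada–Kaveh integrable systems.

## 1. Introduction

Throughout, $(X,J)$ is a connected projective manifold of dimension $n\ge1$. The line bundle $L$ is ample and carries an arbitrary positively curved Hermitian metric, whose Chern connection has curvature $-i\omega$. By Kodaira's theorem this covers every prequantized compact Kähler manifold. Norms $\|\cdot\|_p$ are taken with respect to $dV=\omega^n/n!$.

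### 1.1. Previous results

Baier, Florentino, Mourão and Nunes [BFMN] proved convergence of holomorphic sections to Bohr–Sommerfeld delta sections for toric manifolds. Hamilton and Konno [HKo] treated flag manifolds of type A.

The most general result of this kind that I know is due to Hamilton, Harada and Kaveh [HHK, Theorem 2.3]. It assumes that $L$ is very ample and that $X$, with its metric, is a fibre of an embedded toric degeneration satisfying eight conditions (a)–(h). It gives weak convergence of the basis sections labelled by interior points of the moment polytope. At boundary points, concentration is expected but not proved, and no limit measure is constructed [HHK, Remark 2.5]. The application to Newton–Okounkov bodies requires a finitely generated value semigroup and a sufficiently high power of $L$.

Later convergence theorems, such as [LW], [BHKMN] and [WY], assume a group action. For general $X$, Kaveh [K1] and Witt Nyström [WN] constructed toric open subsets filling all but $\varepsilon$ of the volume. Their theorems do not concern limits of quantum states.

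### 1.2. The notion of convergence

Let $\Delta\subset\mathbb R^n$ be a convex body with support function $h_\Delta$, and let $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$. Equip $M=\Delta^\circ\times\mathbb T^n$ with the form $\sum dx_j\wedge d\theta_j$ and the trivial Hermitian line bundle with connection $d-i\,x\cdot d\theta$.

An *action–angle chart* $G$ is an isomorphism of these data onto the restriction of the prequantum data of $X$ to an open set $U$ **of full measure**. We identify $U$ with $M$ and put $\mu=x$. A torus $\mu^{-1}(m)\subset U$ is Bohr–Sommerfeld for $L^k$ exactly when $a=km$ is integral. Its flat section is then $e^{ia\cdot\theta}$.

A *potential* is a smooth function $g:\mathbb R^n\to\mathbb R$ with positive definite Hessian such that $g-h_\Delta$ is bounded. Its gradient is a diffeomorphism onto $\Delta^\circ$, with inverse denoted by $\eta$. We call $g$ *admissible* if its Hessian is bounded. The convolution of $h_\Delta$ with a Gaussian is an example. For $m\in\Delta$, $x\in\Delta^\circ$ and $a\in k\Delta\cap\mathbb Z^n$, put

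$$u(m)=\sup_y\,(m\cdot y-g(y)),\qquad D(m,x)=u(m)-m\cdot\eta(x)+g(\eta(x)),$$

$$\mathsf e_s^{k,a}(x,\theta)=e^{-ksD(a/k,x)/2}\,e^{ia\cdot\theta}.$$

We regard $\mathsf e_s^{k,a}$ as a section of $L^k$ defined almost everywhere.

**Definition.** *Quantization converges* for $G$, with labels $A_k\subset k\Delta\cap\mathbb Z^n$ ($k\ge1$), if there are

- an admissible potential $g$;
- a smooth path $(J_s)_{s\ge0}$ of $\omega$-compatible complex structures with $J_0=J$;
- for every $k$, orthonormal bases $(\sigma_s^{k,a})_{a\in A_k}$ of $H^0(X,L^k,J_s)$, smooth in $s$,

with the following two properties.

**(C1)** On each compact subset of $U$, for all large $s$, the functions $\exp(s\eta_j(x)/2+i\theta_j)$ are $J_s$-holomorphic.

**(C2)** For all $k$, $a\in A_k$ and $1\le p<\infty$ there is $c>0$ such that
$$\Big\|\sigma_s^{k,a}-\mathsf e_s^{k,a}/\|\mathsf e_s^{k,a}\|_2\Big\|_p=O(e^{-cs}).$$

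We show in §2.1 that these imply the following.

**(C3)** The Kähler polarizations converge to $\ker d\mu\otimes\mathbb C$ in $C^\infty_{\rm loc}(U)$.

**(C4)** For every label, including those on the boundary, and every $\delta>0$, the proportion of the $L^p$ mass of $\sigma_s^{k,a}$ outside $\{|\mu-a/k|<\delta\}$ decays exponentially.

**(C5)** If $a/k\in\Delta^\circ$, then $\sigma_s^{k,a}\,dV/\|\sigma_s^{k,a}\|_1$ converges weakly to $e^{ia\cdot\theta}$ times the Haar probability measure on $\mu^{-1}(a/k)$.

The convergence statement of [HHK] is (C5) for $k=1$, with a basis that need not be orthonormal.

### 1.3. New results

**Theorem A.** For every $(X,L,\omega)$ there are a simplex $\Delta$ and an action–angle chart with the following properties.

1. The map $\mu$ extends to a continuous surjection $X\to\Delta$, with $\mu^{-1}(\Delta^\circ)=U$.
2. Quantization converges for this chart.
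3. For **every** $k\ge1$ and **every** label $a\in A_k$, the fibre $\mu^{-1}(a/k)$ contains finitely many disjoint embedded isotropic tori $\Lambda_b$, with covariantly constant unit sections $\delta_b$ of $L^k|_{\Lambda_b}$ and weights $p_b\ge0$ of sum $1$, such that
$$\lim_{s\to\infty}\int_X\Big\langle\Xi,\frac{\sigma_s^{k,a}}{\|\sigma_s^{k,a}\|_1}\Big\rangle dV=\sum_bp_b\int_{\Lambda_b}\langle\Xi,\delta_b\rangle\,d\mathrm{Haar}$$
for all continuous sections $\Xi$ of $L^{-k}$. Tori of dimension zero are allowed.

Next let $\nu:\mathbb C(X)^*\to\mathbb Z^n$ be any surjective valuation with one-dimensional leaves, for any total group order on $\mathbb Z^n$. Evaluate it on sections by means of a fixed rational section of $L$. Put $A_k^\nu=\nu(H^0(X,L^k)\setminus0)$. The Newton–Okounkov body $\Delta_\nu$ is the closed convex hull of $\bigcup_k A_k^\nu/k$.

**Theorem B.** There is an action–angle chart over $\Delta_\nu$ for which quantization converges with labels $A_k^\nu$. The structures $J_s$ are pullbacks of $J$ under a smooth family of bundle automorphisms $\Psi_s$ of $L$ covering diffeomorphisms of $X$. For every nonzero $S\in H^0(X,L^k)$, suitable scalar multiples of $\Psi_s^*S$ satisfy (C2) with $a=\nu(S)$.

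Here no finite generation is assumed, and $\Delta_\nu$ need not be a polytope.

For the last theorem, assume only conditions (a)–(d) of [HHK], which say the following.

- $\mathcal X\subset\mathbb P^N\times\mathbb C$ is a flat family of reduced irreducible varieties, algebraically trivial over $\mathbb C^*$.
- The fibre $X_0$ is toric for a torus acting linearly on $\mathbb P^N$.
- $\mathcal O(1)$ has a positive metric whose curvature is invariant under the compact torus.
- $X$, $L$ and the metric are obtained by restriction to $X_1$.

Harada and Kaveh [HK, Theorem A] show that the gradient-Hamiltonian flow extends to a continuous map $X\to X_0$. Composing it with the toric moment map gives their integrable system $\mu_{HK}$.

**Theorem C.** Under (a)–(d), quantization converges for an action–angle chart whose action map is $\mu_{HK}$. In particular, sections with boundary labels concentrate on the corresponding fibres of $\mu_{HK}$. If (e)–(h) also hold, then $A_1$ is the label set $W_0$ of [HHK].

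Thus Theorem C contains the main theorem of [HHK], while Theorems A and B apply to every polarized manifold.

The proofs use the rescaling of [K1, WN], Witt Nyström's gluing by regularized maxima, and the straightening of families of embeddings as in [PV]. The model sections are of the type used in [BFMN]. The main additional estimate is Lemma 3.1(b). It bounds sections on all of $X$, independently of the size of the toric region, and so prevents mass from escaping into the complement. Theorem A also uses an iterated form of Biran's decomposition [Bi]; compare [O].

## 2. Preliminaries

### 2.1. Proof of (C3)–(C5)

By (C1), the antiholomorphic tangent bundle is eventually spanned by the fields $\partial_{\theta_j}-(2i/s)\partial_{\eta_j}$. This gives (C3).

Suppose $\operatorname{Hess}g\le C$. Then $g(\eta(x)+v)\le g(\eta(x))+x\cdot v+C|v|^2/2$. Taking $v=(m-x)/C$ gives
$$D(m,x)\ge|m-x|^2/(2C).$$
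Also $\inf_xD(m,x)=0$ for every $m\in\Delta$, by the definition of $u$. Hence
$$\|\mathsf e_s^{k,a}\|_p=e^{o(s)}.\tag{2.1}$$

These two facts prove (C4) for $\mathsf e_s^{k,a}$. They also prove (C5) for it, because its modulus does not depend on $\theta$. By (C2) and (2.1), the $L^p$-normalizations of $\sigma_s^{k,a}$ and $\mathsf e_s^{k,a}$ are exponentially close in $L^p$. So both statements hold for $\sigma_s^{k,a}$. ∎

### 2.2. Notation

We write metrics as weights: $|e|^2=e^{-\phi}$ in a local holomorphic frame $e$. The given metric is $\phi_0$. Put $d^c=\frac i2(\bar\partial-\partial)$, so that $\omega=dd^c\phi_0$.

Let $Z=(L\setminus0)/\mathbb R_{>0}$. A metric $\phi$ identifies $Z$ with the unit circle bundle. Its Chern connection is the form
$$\alpha_\phi=d\vartheta-d^c\phi,$$
where $\vartheta$ is the fibre angle. Write $\alpha_0=\alpha_{\phi_0}$. Maps of circle bundles are always $S^1$-equivariant, and we use the same letter for the map on the base.

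On $M\times S^1$ put $\alpha_M=d\vartheta-x\cdot d\theta$. A *chart for a connection $\beta$ over* an open set $P\subset\Delta^\circ$ is an embedding $E:P\times\mathbb T^n\times S^1\to Z$ with $E^*\beta=\alpha_M$. It is *full* if $P=\Delta^\circ$. If $n!\operatorname{vol}\Delta=(L^n)$, then $M$ and $X$ have the same volume, so a full chart for $\alpha_0$ is an action–angle chart.

On $(\mathbb C^*)^n$ write $w_j=e^{y_j/2+i\theta_j}$. A potential $g(y)$ is a positive weight on the trivial bundle. The map
$$\kappa_g(x,\theta,\vartheta)=((\nabla g)^{-1}(x),\theta,\vartheta)$$
satisfies $\kappa_g^*\alpha_g=\alpha_M$. For $g_s(y)=s\,g(y/s)$, direct substitution gives
$$\kappa_{g_s}^*\big(w^ae^{-kg_s/2}\big)=e^{ksu(a/k)/2}\,\mathsf e_s^{k,a}.\tag{2.2}$$

A *path* is a smooth family $(\phi_s,\Psi_s)_{s\ge0}$ of positive metrics and automorphisms of $Z$, starting at $(\phi_0,\mathrm{id})$, with $\Psi_s^*\alpha_{\phi_s}=\alpha_0$. Then $\Psi_s$ is an isomorphism $(L,\phi_0)\to(L,\phi_s)$ of Hermitian bundles with connection. Consequently $J_s=\Psi_s^*J$ is $\omega$-compatible, and $\Psi_s^*$ maps $H^0(X,L^k)$ isomorphically onto $H^0(X,L^k,J_s)$.

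We use the regularized maximum $\widetilde{\max}$ [D, Lemma I.5.18]. It is at least the maximum, and equals it when its arguments differ by more than a chosen threshold. It preserves smoothness and strict plurisubharmonicity, and likewise strict convexity.

### 2.3. Transport and extension of isotopies

Let $\mathcal Y\to[0,1]$ be a submersion that is proper over $(0,1]$. Suppose it carries a circle bundle with a connection $\alpha$ whose curvature is nondegenerate on the fibres. There is a unique lift of $\partial_\tau$ to the circle bundle lying in the kernels of both $\alpha$ and $d\alpha$. Its flow preserves $\alpha$.

Each point over $0$ flows for a short time, and then up to time $1$ by properness. We obtain connection-preserving open embeddings
$$T_\tau:\mathcal Y_0\to\mathcal Y_\tau,$$
called *transport*. They depend smoothly on $\tau\in[0,1]$ and on any auxiliary parameters.

Call a connection $\beta$ on $Z$ *tame* if $-d\beta$ tames $J$. This condition is open and convex. Transport along the segment from $\alpha_0$ to $\beta$ gives Moser's automorphism $N_\beta$ of $Z$. It depends smoothly on $\beta$ and satisfies $N_\beta^*\beta=\alpha_0$ and $N_{\alpha_0}=\mathrm{id}$. Write $N_\phi=N_{\alpha_\phi}$.

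**Lemma 2.1.** Let $E_r$ be a smooth family of charts for $\alpha_0$, over possibly varying open sets. Let $\chi_r(x)$ be a smooth family of functions with compact support in these sets, locally uniformly in $r$. Then there is an isotopy $\Theta_r$ of $Z$, starting at the identity and preserving $\alpha_0$, such that
$$\partial_r(\Theta_r^{-1}E_r)=0$$
over the interior of $\{\chi_r=1\}$. It depends smoothly on auxiliary parameters.

*Proof.* An $S^1$-invariant function $H$ determines an invariant vector field $W_H$ preserving $\alpha_0$, through the equations $\alpha_0(W_H)=H$ and $\iota_{W_H}d\alpha_0=-dH$. Since $E_r^*\alpha_0$ is constant in $r$, the field $\partial_rE_r\circ E_r^{-1}$ equals $W_{H_r}$, where $H_r$ is its contraction with $\alpha_0$. Extend $(\chi_r\circ E_r^{-1})H_r$ by zero and let $\Theta_r$ be the associated flow. ∎

## 3. The approximation theorem

**Definition.** A *toric limit* of $(X,L)$ consists of the following data, smooth in $t\ge0$.

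**(T1)** Holomorphic open embeddings $f_t:\Omega_t\to X$, with holomorphic trivializations of $f_t^*L$. The open sets $\Omega_t\subset(\mathbb C^*)^n$ contain any given compact set for all large $t$.

**(T2)** For each $k\ge1$, a space $V_k$ of Laurent polynomials and linear isomorphisms $V_k\to H^0(X,L^k)$, $v\mapsto v^t$, such that $f_t^*v^t\to v$ locally uniformly as $t\to\infty$.

**(T3)** A convex body $\Delta$ with $n!\operatorname{vol}\Delta=(L^n)$. All exponents occurring in $V_k$ lie in $k\Delta$, and the convex hull of $\{a/k: k\ge 1,\ w^a\in V_k\}$ is dense in $\Delta$.

The next notion lets us prescribe the chart in advance. A *guide* is a smooth family of positive metrics $\phi_t'$ and full charts $G_t$ for $\alpha_{\phi_t'}$ such that, for some potential $g'$,
$$f_t^*\phi_t'\to g',\qquad f_t^{-1}G_t\to\kappa_{g'}\qquad\text{in }C^\infty_{\rm loc}.$$
In particular, $f_t^{-1}G_t$ is required to be defined on any given compact set for large $t$.

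Fix a toric limit and an admissible potential $g$, with $|g-h_\Delta|\le C_0$. Then $|g_s-h_\Delta|\le sC_0$. Fix a basis $\mathcal B_k$ of $V_k$ containing all monomials that lie in $V_k$. Scale each element so that the absolute values of its coefficients sum to $1$. Then
$$|v|^2\le e^{kh_\Delta(y)}\qquad(v\in\mathcal B_k).\tag{3.1}$$

**Lemma 3.1.** There is a constant $C$ with the following property. Given a compact interval $I\subset[1,\infty)$, a number $R>0$ and an integer $j\ge1$, there is a smooth family of positive metrics $\phi_{s,t}$ on $L$, for $s\in I$ and all sufficiently large $t$, such that

(a) $f_t^*\phi_{s,t}=g_s$ on $\{|y|\le R\}$;

(b) $|v^t|_{\phi_{s,t}}\le e^{Cks}$ on all of $X$, for $v\in\mathcal B_k$ and $k\le j$.

The constant $C$ does not depend on $I$, $R$ or $j$.

*Proof. Step 1: truncating $g$.* Let $Q$ be the convex hull of $\nabla g(\{|y|\le4R\})$. Choose $\varepsilon>0$ so that the closed $2\varepsilon$-neighbourhood $Q'$ of $Q$ lies in $\Delta^\circ$.

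The supremum of the affine functions tangent to $g$ at points of $\{|y|\le4R\}$ is convex, equals $g$ on that ball, and is at most $h_Q+O(1)$. Mollify it and add $\varepsilon(\sqrt{1+|y|^2}-\sqrt{1+4R^2})$. For a fine enough mollification, the result $\hat g$ has positive definite Hessian, is less than $g$ on $\{|y|\le R\}$, and is greater than $g$ on $\{|y|=3R\}$.

Let $\tilde g=\widetilde{\max}(g,\hat g)$ on $\{|y|\le3R\}$, with a small threshold, and let $\tilde g=\hat g$ elsewhere. For $s\in I$, the function $\tilde g_s(y)=s\tilde g(y/s)$ is smooth and strictly plurisubharmonic, and
$$\tilde g_s=g_s\ \text{ on }\{|y|\le R\},\qquad \tilde g_s\le h_Q+\varepsilon|y|+O(1),\tag{3.2}$$
uniformly in $s\in I$.

*Step 2: a global metric.* Choose a multiple $q$ of $j!$ such that $L^q$ is very ample and $Q'$ lies in the convex hull of $\{a/k:k\mid q,\ w^a\in V_k\}$. This is possible by (T3). The number $n_q=\sum_{k\mid q}\dim V_k$ grows at most polynomially, so $n_q\le e^{C_1q}$ with $C_1$ independent of $q$. Define
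$$\psi_t=\frac1q\log\Big(\frac1{n_q}\sum_{k\mid q}\ \sum_{v\in\mathcal B_k}\big|(v^t)^{q/k}\big|^2\Big).$$
This is a positive metric, because the sections in the sum span $H^0(X,L^q)$. By (T2), $f_t^*\psi_t$ converges locally uniformly to a function $\psi_\infty$. By (3.1) and the choice of $q$,
$$h_Q+2\varepsilon|y|-C_1\le\psi_\infty\le h_\Delta.\tag{3.3}$$

*Step 3: gluing.* Put $\psi_{s,t}=\psi_t-sC_0-3$. By (3.2) and (3.3), we have $\tilde g_s\ge\psi_{s,\infty}+3$ on $\{|y|\le R\}$. For a large $R'>R$, we also have $\tilde g_s\le\psi_{s,\infty}-3$ on $\{|y|=R'\}$, for all $s\in I$.

Take $t$ so large that $|f_t^*\psi_t-\psi_\infty|<1$ on $\{|y|\le R'\}$. Using threshold $1$, set
$$\phi_{s,t}=\widetilde{\max}(\tilde g_s\circ f_t^{-1},\psi_{s,t})\quad\text{on }f_t(\{|y|\le R'\}),$$
and set $\phi_{s,t}=\psi_{s,t}$ elsewhere. This is a smooth family of positive metrics satisfying (a). Since $\phi_{s,t}\ge\psi_{s,t}$ everywhere,
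$$|v^t|^2e^{-k\phi_{s,t}}\le n_q^{k/q}e^{k(sC_0+3)}\le e^{k(C_1+sC_0+3)}.$$
This proves (b). ∎

**Theorem 3.2.** For every smooth function $t(s)\ge0$ of sufficiently rapid growth, there are an action–angle chart $G$ and a path $(\phi_s,\Psi_s)$ such that (C1) holds and
$$\big\|\Psi_s^*v^{t(s)}-\kappa_{g_s}^*(v\,e^{-kg_s/2})\big\|_p=O(e^{-Ns})\tag{3.4}$$
for all $k$, $v\in V_k$, $1\le p<\infty$ and $N$. If a guide is given, one can take $G=N_{\phi_0'}^{-1}G_0$.

*Proof.* We impose finitely many conditions on $(s,t)$. Each holds for all large $t$, locally uniformly in $s$. All of them therefore hold along $t=t(s)$ when this function is large enough. We first work with $s\ge2$.

*Step 1: the metrics.* Choose a smooth increasing function $\varrho(s)\ge1$ such that the sets $P_s=\{|\eta|<\varrho(s)\}\subset\Delta^\circ$ satisfy
$$\operatorname{vol}(\Delta\setminus P_s)\le e^{-s^2}.\tag{3.5}$$
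Put $Q_s=\{|\eta|<\varrho(s)+4\}$. Fix a cutoff $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
$$\chi_s=\chi(|\eta|-\varrho(s)),\qquad \chi_s'=\chi(|\eta|-\varrho(s)-2).$$

Choose a locally bounded function $R(s)$ such that $\kappa_{g_s}$ maps $\overline{Q_s}\times\mathbb T^n$ into $\{|y|\le R(s)-1\}$. If a guide is given, require the same for all the potentials
$$g_s^r=(1-r)g'+rg_s,\qquad 0\le r\le1.$$

Apply Lemma 3.1 on each interval $I_j=[j,j+2]$, with the integer $j$ and a radius bounding $R(s)$ there. Evaluate the resulting metrics at $t=t(s)$, and average their weights with a partition of unity in $s$. Positivity, (a) and (b) are convex conditions on the weight. We obtain a smooth family of positive metrics $\phi_s$ with
$$f_{t(s)}^*\phi_s=g_s\ \text{ on }\{|y|\le R(s)\},\qquad |v^{t(s)}|_{\phi_s}\le e^{Cks}\quad(v\in\mathcal B_k,\ k\le s-2).\tag{3.6}$$
By (T2), we may also require
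$$|f_{t(s)}^*v^{t(s)}-v|\,e^{-kg_s/2}\le e^{-s^2}\ \text{ on }\{|y|\le R(s)\}\quad(v\in\mathcal B_k,\ k\le s).\tag{3.7}$$

The map $E_s=N_{\phi_s}^{-1}f_{t(s)}\kappa_{g_s}$ is a chart for $\alpha_0$ over $Q_s$. We next find a full chart $G$ and a smooth family of $\alpha_0$-preserving automorphisms $\Theta_s$ such that
$$\Theta_sG=E_s\quad\text{over }P_s.\tag{3.8}$$
The map $\Theta_2$ will be isotopic to the identity through such automorphisms.

*Step 2: the chart, without a guide.* Apply Lemma 2.1 to $E_s$ and $\chi_s$. Over $P_{s_1}$, the map $\Theta_s^{-1}E_s$ is independent of $s\ge s_1$. The sets $P_s$ increase to $\Delta^\circ$, so these maps define a full chart $G$ satisfying (3.8).

*Step 3: the chart, with a guide.* Write $t=t(s)$. The full charts $N_{\phi'_{rt}}^{-1}G_{rt}$, $0\le r\le1$, join $G=N_{\phi_0'}^{-1}G_0$ to $N_{\phi_t'}^{-1}G_t$. We now join the latter chart to $E_s$.

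Over $\overline{Q_s}$, write $f_t^{-1}G_t=\kappa_{g'}+\epsilon_t$ in the group $\mathbb R^n\times\mathbb T^n\times S^1$. Here $\epsilon_t$ is $\mathbb R^{2n+1}$-valued, independent of $\vartheta$, and tends smoothly to zero. Put
$$F^r=f_t\circ\big(\kappa_{g_s^r}+(1-r)\epsilon_t\big),\qquad \beta^r=(1-r)\alpha_{\phi_t'}+r\alpha_{\phi_s}.$$
For large $t$, every $F^r$ is an embedding over $\overline{Q_s}$. On $\{|y|\le R(s)\}$, (3.6) gives
$$f_t^*\beta^r=(1-r)f_t^*\alpha_{\phi_t'}+r\alpha_{g_s}\longrightarrow\alpha_{g_s^r}\qquad(t\to\infty).$$
Thus the form $\gamma^r=\alpha_M-(F^r)^*\beta^r$, which is pulled back from the base, tends smoothly to zero, uniformly in $r$. It vanishes for $r=0$ and $r=1$.

Consider the connections
$$\tilde\beta^r=\beta^r+F^r_*(\chi_s'\gamma^r).$$
Off the support of the correction, their curvature forms are Kähler. On that support, read through $f_t$, their curvature forms converge uniformly to the Kähler forms $dd^cg_s^r$. So they are tame for large $t$. Hence the maps $N_{\tilde\beta^r}^{-1}F^r$ are charts for $\alpha_0$ over $\{|\eta|<\varrho(s)+2\}$, and they join $N_{\phi_t'}^{-1}G_t$ to $E_s$.

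Apply Lemma 2.1 to these two families in the variable $r$, with cutoff $\chi_s$ and parameter $s$. The composite of the two time-one maps is the required $\Theta_s$.

*Step 4: conclusion.* Join $\phi_0$ to $\phi_2$ by a segment, and join the identity to $\Theta_2$. After a reparametrization affecting only $s\le3$, both families are smooth on $[0,\infty)$. Put $\Psi_s=N_{\phi_s}\Theta_s$. This gives a path, and for $s\ge3$,
$$\Psi_sG=f_{t(s)}\kappa_{g_s}\quad\text{over }P_s.$$
This proves (C1).

It suffices to check (3.4) for $v\in\mathcal B_k$. Over $P_s$, the difference in (3.4) is at most $e^{-s^2}$, by (3.7). The rest of $X$ has volume at most $(2\pi)^ne^{-s^2}$, by (3.5) and (T3). There both terms are at most $e^{C'ks}$, by (3.1) and (3.6). The $L^p$ norm is therefore $O(e^{C'ks-s^2/p})$. ∎

**Corollary 3.3.** Suppose that every $V_k$ is spanned by monomials, or that $u$ is injective on $\Delta\cap\mathbb Q^n$. Then quantization converges for the chart of Theorem 3.2. Whenever $V_k$ is spanned by monomials, $A_k$ is the set of their exponents.

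*Proof.* In either case, Gaussian elimination gives a basis of $V_k$ of the form
$$v_a=w^a+\sum_{b:\ u(b/k)<u(a/k)}c_{ab}w^b,$$
with $a$ ranging over a set $A_k\subset k\Delta\cap\mathbb Z^n$. By (2.2) and (3.4),
$$e^{-ksu(a/k)/2}\,\Psi_s^*v_a^{t(s)}=\mathsf e_s^{k,a}+O(e^{-cs})$$
in each $L^p$, for some $c>0$.

The sections $\mathsf e_s^{k,a}$ are mutually orthogonal, because they involve distinct characters of $\mathbb T^n$. By (2.1), the Gram matrix of the $L^2$-normalized sections $\Psi_s^*v_a^{t(s)}$ is exponentially close to the identity. Gram–Schmidt gives orthonormal bases, smooth for all $s\ge0$. They satisfy (C2), again by (2.1). ∎

The second alternative in the corollary can always be arranged. Replacing $g(y)$ by $g(y-y_0)$ adds $y_0\cdot m$ to $u(m)$, and it suffices to choose $y_0$ outside countably many hyperplanes.

## 4. Proof of Theorem B

We use the standard theorem that $\Delta_\nu$ is a convex body with $n!\operatorname{vol}\Delta_\nu=(L^n)$ [KK, LM, Bo].

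*Coordinates.* Choose rational functions whose values form a basis of $\mathbb Z^n$. Take a resolution $X'\to X$ on which their divisors and the exceptional locus lie in a simple normal crossings divisor. The residue field of $\nu$ is $\mathbb C$, so its centre on $X'$ is a closed point $o$.

Choose regular parameters $z_1,\dots,z_n$ at $o$ such that this divisor lies locally in $\{z_1\cdots z_n=0\}$. The chosen functions are units times Laurent monomials in $z$. Hence the $\nu(z_i)$ form a basis of $\mathbb Z^n$.

The theorem is invariant under integral affine changes of coordinates. So we may assume that this basis is the standard one, and that sections are evaluated using a local frame $e$ at $o$.

Let $F\ne0$ be regular at $o$. By Dickson's lemma, its Taylor support has a least element $a$ for the given order $\prec$, and
$$F=cz^a+\sum_{l=1}^{l_0}z^{b_l}F_l,\qquad c\ne0,\quad b_l\succ a.\tag{4.1}$$
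This holds first in the completed local ring. By faithful flatness, it also holds with the $F_l$ regular at $o$. In particular $\nu(F)=a$.

*Rescaling.* There is a smooth curve $\tau(t)\in\mathbb R_{>0}^n$ such that
$$\tau(t)^b\to0\quad\text{for every }b\in\mathbb Z^n\text{ with }b\succ0.\tag{4.2}$$
To see this, enumerate the positive elements as $b_1,b_2,\dots$. The convex hull of finitely many of them misses $0$, since otherwise a nontrivial nonnegative integral combination would vanish. So there are vectors $\gamma_j$ with $\gamma_j\cdot b_i\ge j$ for $i\le j$. Interpolate smoothly between consecutive $\gamma_j$ by convex combinations, and take the result as $-\log\tau(t)$.

For any curve satisfying (4.2), let $f_t(w)$ be the image in $X$ of the point with coordinates $z_i=\tau_i(t)w_i$ in a small polydisc about $o$. Together with the frame $e$, this gives (T1).

Choose a basis $(S_{k,a})_{a\in A_k^\nu}$ of $H^0(X,L^k)$ with leading terms $z^a$. Let $V_k$ be spanned by the $w^a$ with $a\in A_k^\nu$, and put $(w^a)^t=\tau(t)^{-a}S_{k,a}$. Then (4.1) and (4.2) give (T2), and (T3) holds with $\Delta=\Delta_\nu$. Corollary 3.3 proves that quantization converges.

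*Arbitrary sections.* Choose $t(s)$ so large that also $\tau(t(s))^{b-a}\le e^{-s^2}$ whenever $a\prec b$ lie in $A_k^\nu$ and $k\le s$. If $\nu(S)=a$, then $S=\sum_{b\succeq a}c_bS_{k,b}$ with $c_a\ne0$. Hence
$$\tau(t)^{-a}S=\sum_{b\succeq a}c_b\,\tau(t)^{b-a}(w^b)^t.$$
By (2.2) and (3.4), a scalar multiple of $\Psi_s^*S$ equals $\mathsf e_s^{k,a}+O(e^{-Ns})$ in $L^p$, for every $N$. The last assertion now follows from (2.1). ∎

## 5. Proof of Theorem C

Let $\tau$ be the coordinate on the base of $\mathcal X$, and let $O\cong(\mathbb C^*)^n$ be the open orbit of $X_0$. The family is smooth along $O$, by flatness. Since $\operatorname{Pic}(X\times\mathbb C^*)=\operatorname{Pic}X$, we can identify $(X_\tau,\mathcal O(1))$ with $(X,L)$, algebraically in $\tau\ne0$. Put $\tau=e^{-t}$.

*Condition (T1).* Choose homogeneous coordinates $\xi_i$ that are weight vectors, with $\xi_0\ne0$ on $O$. The nonzero restrictions of the ratios $\xi_i/\xi_0$ to $O$ are multiples of characters $w^a$. Let $W$ be the set of these exponents. It generates $\mathbb Z^n$, and $\Delta=\operatorname{conv}W$ is the moment polytope.

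Each coordinate $w_j$ therefore extends near $O$ as a constant times a Laurent monomial in these ratios. The map $(w,\tau)$ is a local biholomorphism along $O$ and embeds $O$. Hence it identifies a neighbourhood of $O$ with a neighbourhood of $(\mathbb C^*)^n\times\{0\}$. Its inverse and the frame $\xi_0$ give (T1).

*Condition (T2).* The $\mathbb C[\tau]$-module $H^0(\mathcal X,\mathcal O(k))$ is finitely generated and torsion-free. It is therefore free, of rank $h^0(X,L^k)$. Its reduction modulo $\tau$ injects into $H^0(X_0,\mathcal O(k))$. Let $V_k$ be the image, viewed as a space of Laurent polynomials on $O$. Restricting a module basis to the fibres gives (T2).

*Condition (T3).* Sections on $X_0$ are bounded, so each $v\in V_k$ satisfies $|v|^2\le\mathrm{const}\cdot e^{kh_\Delta}$. By Cauchy's estimates, its exponents lie in $k\Delta$. The space $V_1$ contains $w^a$ for each $a\in W$. Finally, $(L^n)=\deg X_0=n!\operatorname{vol}\Delta$, by flatness and Kushnirenko's theorem.

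*The guide.* Let $\phi_t'$ be the restriction of the ambient metric to $X_\tau$, so that $\phi_0'=\phi_0$. The compact torus preserves the curvature of the ambient metric. It therefore preserves the metric up to a positive real character, which must be trivial. So the weight on $O$ is a potential $g'(y)$, and $\nabla g'$ is the toric moment map.

Apply transport to the union of $O$ and the fibres over $(0,1]$, and put $G_t=T_\tau\kappa_{g'}$. The metric and the transport are smooth up to $\tau=0$, so $(\phi_t',G_t)$ is a guide.

The gradient-Hamiltonian field projects to $-\partial_\tau$ and is symplectically orthogonal to the fibres. Its flow is thus the reverse of transport, and the action map of $G_0$ is $\mu_{HK}$. Now apply Theorem 3.2 and Corollary 3.3, with $u$ injective on rational points.

Condition (e) of [HHK] says that $O$ contains $[1:\dots:1]$, so $W=W_0$. Condition (h) says that $h^0(X,L)=|W_0|$. Under these conditions $V_1$ is spanned by the $w^a$ with $a\in W_0$, and so $A_1=W_0$. ∎

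## 6. Proof of Theorem A

### 6.1. The valuation

Choose $q$ with $L^q$ very ample. By Bertini's theorem there are $\xi_1,\dots,\xi_{n-1}\in H^0(X,L^q)$ whose successive zero loci $Y_i=\{\xi_1=\dots=\xi_i=0\}$ are smooth, connected and cut out transversally. Put $Y_0=X$, and put $Y_n=\{o\}$ for a point $o$ of the curve $Y_{n-1}$. Set
$$c_i=1/q\quad(i<n),\qquad c_n=\deg L|_{Y_{n-1}}=q^{n-1}(L^n).$$
Take a frame $e$ at $o$ and coordinates with $z_i=\xi_i/e^q$ for $i<n$. Let $\nu$ be the lexicographic valuation in these coordinates.

Suppose $S\in H^0(X,L^k)$ has $\nu(S)=a$, and put
$$k_i=k-q(a_1+\dots+a_{i-1}).$$
Successive division by powers of the $\xi_i$ and restriction give nonzero sections
$$S_i\in H^0(Y_{i-1},L^{k_i}),\qquad \operatorname{ord}_{Y_i}S_i=a_i.\tag{6.1}$$
Comparing degrees gives $0\le a_i\le c_ik_i$. For $i=n$ this says $\sum a_i/c_i\le k$. Hence $\Delta_\nu$ lies in the simplex
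$$\Delta=\Big\{x_i\ge0,\ \sum x_i/c_i\le1\Big\}.$$
The two bodies have the same volume, so they coincide.

We will construct a guide for the toric limit of §4 by induction along the flag.

### 6.2. One step of the flag

Write $Y=Y_1$ and $c=c_1$. If $n\ge2$, let $\psi_Y=c\log|\xi_1|^2$, a singular metric on $L$. If $n=1$, let $\psi_Y$ be the singular metric with $dd^c\psi_Y=2\pi c\,\delta_o$, normalized so that $\psi_Y-c\log|z_1|^2\to0$ at $o$. In both cases, locally $\psi_Y=c\log|\xi|^2$ for a holomorphic equation $\xi$ of $Y$.

For a positive metric $\psi$ on $L$ and $0<\tau\le1$, define
$$\phi[\psi,\tau]=c\log\big(\tau^{-2}e^{\psi_Y/c}+e^{\psi/c}\big)=c\log\big(|\tilde\xi|^2+e^{\psi/c}\big),\qquad\tilde\xi=\xi/\tau.$$

Let $\mathcal Y\to[0,1]$ be the deformation of $X$ to the normal bundle $\mathcal N$ of $Y$. Its fibres are $X$ for $\tau>0$ and $\mathcal N$ for $\tau=0$. Local coordinates near $\mathcal N$ are $\tilde\xi$, coordinates along $Y$, and $\tau$. The second formula extends the metric smoothly over $\mathcal Y$.

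This metric is positive on every fibre. Indeed, with $\varphi=\psi/c$,
$$dd^c\log(|\tilde\xi|^2+e^\varphi)=\frac{e^\varphi\,dd^c\varphi}{|\tilde\xi|^2+e^\varphi}+\frac{e^\varphi\, i(d\tilde\xi-\tilde\xi\,\partial\varphi)\wedge\overline{(d\tilde\xi-\tilde\xi\,\partial\varphi)}}{(|\tilde\xi|^2+e^\varphi)^2}.$$
Transport for its Chern connection gives embeddings $T_{\psi,\tau}:\mathcal N\to X$.

If $n\ge2$, identify $\mathcal N$ with $L^q|_Y$ using $d\xi_1$. For $\zeta\in\mathbb C$ and a $\psi$-unit vector $\mathbf u\in Z|_Y$, let $I_\psi(\zeta,\mathbf u)$ be the vector $\mathbf u$, regarded as lying over the point $\zeta\mathbf u^q\in\mathcal N$. If $n=1$, we assume $\psi(o)=0$, use only $\mathbf u=e$, and replace $\mathbf u^q$ by $\partial/\partial z_1$.

Put $\lambda=|\zeta|^2/(1+|\zeta|^2)$. The connection over $\mathcal N$ is
$$\alpha_{\mathcal N}=d\vartheta-c\lambda\,d\arg\tilde\xi-(1-\lambda)d^c(\psi|_Y).$$
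For $n\ge2$ we have $\arg\tilde\xi=\arg\zeta+q\vartheta$ and $cq=1$. Therefore
$$I_\psi^*\alpha_{\mathcal N}=-c\lambda\,d\arg\zeta+(1-\lambda)\alpha_{\psi|_Y}.\tag{6.2}$$
For $n=1$ the same formula holds without the last term.

**Lemma 6.1.** Suppose $\psi-\psi_Y$ is Morse on $X\setminus Y$, and put $B=T_{\psi,1}\circ I_\psi$.

(i) As $r\to\infty$, $B(re^{i\theta},\mathbf u)$ converges in $Z$. The limit lies over one of the finitely many critical points of $\psi-\psi_Y$.

(ii) If $S\in H^0(X,L^l)$ has divisor $clY$, then, for $\zeta\ne0$, the vector $e^{icl\arg\zeta}B(\zeta,\mathbf u)^l$ is a fixed constant times the value of $S/|S|$ at its base point.

*Proof.* Let $\alpha_Y$ be the flat connection defined by $\psi_Y$ on $X\setminus Y$. Put
$$\rho_\tau=c\log\big(1+|\tilde\xi|^{-2}e^{\psi/c}\big).$$
This function is smooth off $\{\tilde\xi=0\}$, including at $\tau=0$. For $\tau>0$, the connection on the fibre is $\alpha_Y-d^c\rho_\tau$, and its Kähler form is $\omega_\tau=dd^c\rho_\tau$.

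The transport field is $\partial_\tau+W$, where
$$\iota_W\omega_\tau=-d^c\partial_\tau\phi[\psi,\tau].$$
The function $\partial_\tau\phi[\psi,\tau]$ vanishes to second order along $Y$. So transport preserves $\{\tilde\xi=0\}$ and its complement. On the complement,
$$\iota_W\omega_\tau=-d^c\partial_\tau\rho_\tau=-\frac2\tau e^{-\rho_\tau/c}\,d^c\rho_\tau.$$
Hence $d^c\rho_\tau(W)=0$, and Cartan's formula gives $(\partial_\tau+\mathcal L_W)d^c\rho_\tau=0$. By continuity at $\tau=0$, we get $T_{\psi,1}^*d^c\rho_1=d^c\rho_0$.

It follows that $T_{\psi,1}^*\alpha_Y=\alpha_{\mathcal N}+d^c\rho_0=d\vartheta-c\,d\arg\tilde\xi$. Thus
$$B^*\alpha_Y=-c\,d\arg\zeta.\tag{6.3}$$
So $e^{icl\arg\zeta}B^l$ is parallel for $\alpha_Y$. The section $S/|S|$ is also parallel, because $\log|S|^2-l\psi_Y$ is pluriharmonic on $X$ and hence constant. The set of pairs $(\zeta,\mathbf u)$ with $\zeta\ne0$ is connected, which proves (ii).

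Subtracting (6.2) from (6.3) gives
$$I_\psi^*d^c\rho_0=-(1-\lambda)(c\,d\arg\zeta+\alpha_{\psi|_Y}).$$
The Liouville field of the primitive $d^c\rho_0$ is therefore $-(1-\lambda)\partial_\lambda$. Transport sends it to the Liouville field of $d^c\rho_1$, which is a positive constant times the Kähler gradient of $\rho_1$. The rays are horizontal, by (6.2).

Thus $r\mapsto B(re^{i\theta},\mathbf u)$ is a reparametrized horizontal lift of a downward gradient trajectory of $\rho_1$. This function is Morse, proper and bounded below on $X\setminus Y$. Its critical points are those of $\psi-\psi_Y$. There are none near $Y$, so there are finitely many. The trajectory therefore converges exponentially to a critical point. It has finite length, so its horizontal lift converges too. ∎

### 6.3. The guide

Bars denote the objects already constructed for $Y$. When $Y$ is a point, take $\bar g=0$, the weight $\bar\phi_t'=0$, and the chart given by $e$.

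*Extending the metrics.* We need a smooth family of positive metrics $\psi_t$ on $L$ with $\psi_t|_Y=\bar\phi_t'$. This is immediate for $n=1$.

For $n\ge2$ and fixed $t$, take any smooth extension and add a large multiple of $|\xi_1|^2_{\phi_0}$. The result is positive near $Y$. Glue it, by a regularized maximum, to $\frac12(\phi_0+\psi_Y)+C$ with $C$ large. The latter metric is positive off $Y$ and tends to $-\infty$ along $Y$, so this gives a positive extension. Positivity is open and convex, so such extensions exist locally smoothly in $t$ and can be patched by a partition of unity in $t$.

A small perturbation away from $Y$ makes $\psi_0-\psi_Y$ Morse.

*The potential.* Put
$$g(y_1,\bar y)=c\log\big(e^{y_1}+e^{\bar g(\bar y)/c}\big),\qquad \lambda_1=e^{y_1-g/c}.$$
Then
$$\nabla g=(c\lambda_1,(1-\lambda_1)\nabla\bar g),$$
$$\operatorname{Hess}g=(1-\lambda_1)\operatorname{Hess}\bar g+c\lambda_1(1-\lambda_1)(dy_1-d\bar g/c)^2.$$
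Also $h_\Delta=\max(cy_1,h_{\bar\Delta})$. By induction, $g$ is an admissible potential for $\Delta$.

*The charts.* Write $x=(c\lambda_1,(1-\lambda_1)\bar x)$ and $\zeta_1=\sqrt{\lambda_1/(1-\lambda_1)}\,e^{i\theta_1}$. For a smooth function $\tau_1(t)\in(0,1]$ with $\tau_1(0)=1$, define
$$\phi_t'=\phi[\psi_t,\tau_1(t)],\qquad G_t(x,\theta,0)=T_{\psi_t,\tau_1(t)}\,I_{\psi_t}\big(\zeta_1,\bar G_t(\bar x,\bar\theta,0)\big).$$
By (6.2), $G_t$ is a full chart for $\alpha_{\phi_t'}$.

To choose $\tau_1$, first fix $t$ and let $\tau_1\to0$. The rescaled coordinates $w_i=z_i/\tau_i$ of §4 extend to coordinates on $\mathcal Y$. In these coordinates, smoothly on compact sets, transport tends to the identity and the weight tends to
$$c\log\big(|w_1|^2+e^{\bar f_t^*\bar\phi_t'/c}\big).$$
This convergence is locally uniform in $t$.

Now let $t\to\infty$. By induction, this last weight tends to $g$. The map $I_{\psi_t}(\zeta_1,\bar G_t)$ tends to the map given by $\kappa_{\bar g}$ and $w_1=\zeta_1e^{\bar g/(2c)}$, which is $\kappa_g$. Hence $(\phi_t',G_t)$ is a guide with $g'=g$, provided $\tau_1(t)$ tends to zero fast enough.

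For $n\ge2$, we also require $\tau_1\le e^{-1/\tau_2}$ for large $t$. Then (4.2) holds for the lexicographic order. This completes the induction.

Theorem 3.2 and Corollary 3.3, applied with this $g$, prove assertion 2 for $G=N_{\phi_0'}^{-1}G_0$, with labels $A_k^\nu$. Since $N_{\phi_0'}$ is an isomorphism of prequantum data, it suffices to prove assertions 1 and 3 for $G_0$.

### 6.4. Continuity of $\mu$

By induction, $\bar\mu:Y\to\bar\Delta$ is continuous. Identify the open set $T_{\psi_0,1}(\mathcal N)\subset X$ with $\mathcal N$, and define there
$$\mu=\big(c\lambda,(1-\lambda)\,\bar\mu\circ\mathrm{pr}_Y\big).$$
On the rest of $X$, put $\mu=(c,0,\dots,0)$.

The sets $\{\lambda\le1-\varepsilon\}$ are compact, and $\mu$ tends uniformly to this vertex as $\lambda\to1$. So $\mu$ is continuous. By induction, $\mu^{-1}(\Delta^\circ)=U$. The image is compact and contains $\Delta^\circ$, so it is $\Delta$. This proves assertion 1.

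### 6.5. The limit of every basis section

Iterating §6.3 gives coordinates $\lambda\in(0,1)^n$ on $\Delta^\circ$, with
$$x_i=c_i\lambda_i\prod_{l<i}(1-\lambda_l),\qquad dx=\prod_ic_i(1-\lambda_i)^{n-i}\,d\lambda_i.$$
Put $\zeta_i=\sqrt{\lambda_i/(1-\lambda_i)}\,e^{i\theta_i}$. If $B_i$ is the map of Lemma 6.1 for $Y_i\subset Y_{i-1}$, then
$$G_0(x,\theta,0)=B_1(\zeta_1,B_2(\zeta_2,\dots,B_n(\zeta_n,e)\dots)).$$

Fix $a\in A_k^\nu$. Since $\log\lambda_1=y_1-g/c$ and $\log(1-\lambda_1)=(\bar g-g)/c$,
$$a\cdot y-kg=a_1\log\lambda_1+(ck-a_1)\log(1-\lambda_1)+\bar a\cdot\bar y-(k-a_1/c)\bar g.$$
By induction,
$$|\mathsf e_s^{k,a}|=\mathrm{const}(s)\prod_i\lambda_i^{sa_i/2}(1-\lambda_i)^{s(c_ik_i-a_i)/2}.\tag{6.4}$$

Under the probability measure $|\mathsf e_s^{k,a}|\,dV/\|\mathsf e_s^{k,a}\|_1$, all the variables $\lambda_i$ and $\theta_i$ are therefore independent, and the $\theta_i$ are uniform. Write $\mathbb E_s$ for expectation. By (C2) and (2.1), we must compute the limit of
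$$\mathbb E_s\big\langle\Xi,\ e^{ia\cdot\theta}G_0(x,\theta,0)^k\big\rangle.\tag{6.5}$$

Let $j$ be the first index with $a_j=c_jk_j$, or put $j=n+1$ if there is none. By (6.4):

- for $i<j$, $\lambda_i$ tends in probability to $\ell_i=a_i/(c_ik_i)\in[0,1)$;
- if $j\le n$, then $\lambda_j$ tends in probability to $1$;
- for $i>j$, we have $k_i=a_i=0$, so the law of $\lambda_i$ does not depend on $s$.

For $\zeta\in\mathbb C^{j-1}$ put
$$\mathbf B(\zeta,\mathbf u)=B_1(\zeta_1,\dots,B_{j-1}(\zeta_{j-1},\mathbf u)\dots),$$
which means $\mathbf u$ if $j=1$. Let $\Gamma\subset\mathbb C^{j-1}$ be the torus $\{|\zeta_i|^2=\ell_i/(1-\ell_i)\}$.

For fixed $\mathbf u$, the map $\mathbf B(\cdot,\mathbf u)$ covers an embedding of $\Gamma$ in $X$. By (6.2), it pulls the connection back to $-\frac1k\sum_{i<j}a_i\,d\theta_i$. So the image torus is isotropic, and
$$\delta_{\mathbf u}(\zeta)=e^{i(a_1\theta_1+\dots+a_{j-1}\theta_{j-1})}\,\mathbf B(\zeta,\mathbf u)^k$$
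is a covariantly constant unit section on it. This is well defined when $\ell_i=0$, because then $a_i=0$. Vectors $\mathbf u$ over different points give disjoint tori, because each transport map is injective.

If $j=n+1$, continuity of $\mathbf B$ shows that (6.5) tends to the Haar integral of $\langle\Xi,\delta_e\rangle$, as required.

Suppose $j\le n$. Fix $\theta_j,\dots,\theta_n$ and $\lambda_{j+1},\dots,\lambda_n$. By Lemma 6.1(i), the vector $B_j(\zeta_j,B_{j+1}(\dots))$ has a limit $\mathbf u_\infty$ as $\lambda_j\to1$. It lies over one of finitely many points $b\in Y_{j-1}\setminus Y_j$. Integrate (6.5) first in $\lambda_1,\dots,\lambda_j$, and apply dominated convergence in the other variables. The limit exists and equals
$$\mathbb E\big\langle\Xi,\ e^{ia\cdot\theta}\mathbf B(\zeta,\mathbf u_\infty)^k\big\rangle,\tag{6.6}$$
where $\zeta$ is uniform on $\Gamma$ and independent of $(\theta_j,\mathbf u_\infty)$.

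It remains to show that the phases in (6.6) do not cancel. Fix a unit vector $\mathbf u_b$ over each $b$, and write $\mathbf u_\infty=e^{i\beta}\mathbf u_b$. The definition of $I_\psi$ gives
$$\mathbf B(\zeta,e^{i\beta}\mathbf u)=e^{i\beta}\,\mathbf B(e^{iq\beta}\zeta,\mathbf u).$$
Therefore
$$e^{ia\cdot\theta}\mathbf B(\zeta,\mathbf u_\infty)^k=e^{i(a_j\theta_j+k_j\beta)}\,\delta_{\mathbf u_b}(e^{iq\beta}\zeta).$$

Since $a_j=c_jk_j$, the section $S_j$ of (6.1) has divisor exactly $a_jY_j$. By Lemma 6.1(ii), $e^{ia_j\theta_j}\mathbf u_\infty^{k_j}$ is a fixed constant times $S_j(b)/|S_j(b)|$. Thus the factor $e^{i(a_j\theta_j+k_j\beta)}$ depends only on $b$.

Let $\delta_b$ be this factor times $\delta_{\mathbf u_b}$, and let $\Lambda_b$ be its torus. Let $p_b$ be the probability that $\mathbf u_\infty$ lies over $b$. Haar measure on $\Gamma$ is invariant under $\zeta\mapsto e^{iq\beta}\zeta$, so (6.6) equals
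$$\sum_bp_b\int_{\Lambda_b}\langle\Xi,\delta_b\rangle\,d\mathrm{Haar}.$$

Discard the terms with $p_b=0$. In both cases, the tori supporting the limit lie in $\mu^{-1}(a/k)$, by (C4) and the continuity of $\mu$. This proves assertion 3. ∎

## 7. Scope of the results

**Theorem A covers pairs with no toric degeneration.** Let $X$ be a curve of genus at least $2$, and let $d=\deg L$. Suppose $(X,L)$ has a degeneration as in Theorem C. In §5, the space $V_1$ then contains monomials $w^a$ and $w^{a+d}$.

By the Schwarz lemma, the circles $f_t(\{|w|=1\})$ have hyperbolic length tending to zero. So they bound discs whose diameters tend to zero. The ratio $(w^{a+d})^t/(w^a)^t$ has winding number $\pm d$ on these circles. Each of the two sections has exactly $d$ zeros, so one of them has all its zeros in the disc. Passing to a limit gives $L\cong\mathcal O(d\,o)$ for some point $o$.

The line bundles having a power of this form lie on countably many curves in $\operatorname{Pic}^d(X)$. For very general $L$, the theorem of [HHK] therefore applies to no power of $L$, while Theorem A applies to all powers.

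**Not every Bohr–Sommerfeld torus need occur as a limit.** We have $|A_k|=h^0(X,L^k)\sim|k\Delta\cap\mathbb Z^n|$, so the proportion that occurs tends to $1$. An exact bijection is impossible in general. On a curve of genus $\gamma\ge3$, the set $U$ contains $kd-1$ Bohr–Sommerfeld circles, whereas $h^0(X,L^k)=kd+1-\gamma$ for large $k$.

**What is not claimed.** In Theorem B, the map $\mu$ is defined on an open set of full measure, and no continuous extension to $X$ is asserted. At boundary labels, Theorems B and C give the asymptotics (C2) and the concentration (C4). The existence of a limit measure at all boundary labels is proved for the integrable system of Theorem A.

## References

[BFMN] T. Baier, C. Florentino, J. Mourão, J. Nunes, *Toric Kähler metrics seen from infinity, quantization and compact tropical amoebas*, J. Differential Geom. 89 (2011); arXiv:0806.0606.

[BHKMN] T. Baier, J. Hilgert, O. Kaya, J. Mourão, J. Nunes, *Quantization in fibering polarizations, Mabuchi rays and geometric Peter–Weyl theorem*, arXiv:2301.10853.

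[Bi] P. Biran, *Lagrangian barriers and symplectic embeddings*, Geom. Funct. Anal. 11 (2001).

[Bo] S. Boucksom, *Corps d'Okounkov*, Séminaire Bourbaki, exposé 1059, Astérisque 361 (2014).

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[HHK] M. Hamilton, M. Harada, K. Kaveh, *Convergence of polarizations, toric degenerations, and Newton–Okounkov bodies*, arXiv:1612.08981.

[HK] M. Harada, K. Kaveh, *Integrable systems, toric degenerations and Okounkov bodies*, Invent. Math. 202 (2015); arXiv:1205.5249.

[HKo] M. Hamilton, H. Konno, *Convergence of Kähler to real polarizations on flag manifolds via toric degenerations*, J. Symplectic Geom. 12 (2014); arXiv:1105.0741.

[K1] K. Kaveh, *Toric degenerations and symplectic geometry of smooth projective varieties*, arXiv:1508.00316.

[KK] K. Kaveh, A. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012).

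[LM] R. Lazarsfeld, M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[LW] N. C. Leung, D. Wang, *Limit of geometric quantizations on Kähler manifolds with T-symmetry*, Proc. Lond. Math. Soc. 129 (2024); arXiv:2307.07759.

[O] E. Opshtein, *Maximal symplectic packings in $\mathbb P^2$*, Compos. Math. 143 (2007).

[PV] Á. Pelayo, S. Vũ Ngọc, *Hofer's question on intermediate symplectic capacities*, Proc. Lond. Math. Soc. 110 (2015).

[WN] D. Witt Nyström, *Okounkov bodies and the Kähler geometry of projective manifolds*, arXiv:1510.00510.

[WY] D. Wang, Y. Yau, *Limits of quantization from mixed to real polarizations on toric varieties*, arXiv:2608.23436.
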